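\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GC}{\textup{\textsc{GCircuit}}\xspace}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\PURE}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\NOR}{\textup{\textsf{NOR}}\xspace}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\eps}{\ensuremath{\varepsilon}\xspace}

\title{A Simpler Proof of Tight Inapproximability\\ for Generalized Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

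\begin{document}
\maketitle

\begin{abstract}
Kanellopoulos and Melissourgos recently showed that the complexity of \eps-\GC changes at $\eps=1/6$: the problem is \PPAD-complete below this value and has a polynomial-time algorithm from this value on. We give a simpler proof of their theorem.

At $\eps=1/6$, we replace their propagation over seven partially ordered states by a local repair procedure that stores only the value of each variable and changes it at most twice. For larger tolerances, we show that contracting any solution towards the all-$1/2$ assignment yields a solution for any desired larger tolerance below $1/2$, so no second analysis of the algorithm is needed. For hardness, we use a variant of their gadget with a shorter verification.
\end{abstract}

\section{Introduction}

\subparagraph{Generalized circuits and PPAD.}
A generalized circuit is a system of arithmetic, comparison and Boolean gates over $[0,1]$ in which cycles are permitted. The problem \eps-\GC asks for values that obey every gate within tolerance \eps. Chen, Deng and Teng~\cite{CDT09} defined it in their work on two-player Nash equilibria, and Rubinstein~\cite{Rub18} established \PPAD-hardness for a small constant tolerance. Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM24} reached every $\eps<1/10$ by way of their \PC problem. Kanellopoulos and Melissourgos~\cite{KM26} then located the exact threshold at $1/6$.

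\subparagraph{The existing proof.}
Most of the work in~\cite{KM26} is on the algorithmic side. The algorithm there runs on seven abstract states, equipped with a partial order and a map to numerical values. Each non-comparator gate has an update rule, which is proved both numerically valid and monotone in the order. Moreover, a solution for one tolerance can fail at a larger one~\cite{SS19}. The range $1/3\le\eps<1/2$ is therefore handled by a second map from states to values and a second verification of all the rules.

\medskip
\noindent\emph{Can the algorithm work with the values alone, and be analyzed at a single tolerance?}

\subsection{Our contribution}

We show that it can, and obtain a short proof of the main theorem of~\cite{KM26} in full.

\begin{theorem}[\cite{KM26}]\label{thm:main}
Let $\eps>0$ be a constant. If $\eps<1/6$, then \eps-\GC is \PPAD-complete, even with only four gate types. If $\eps\ge1/6$, then it has a polynomial-time algorithm.
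\end{theorem}

The proof assumes no result of~\cite{KM26}. It cites two earlier theorems, which that paper also uses: the hardness of \PC, and the membership of piecewise-linear fixed points in \PPAD. Both are stated in Section~\ref{sec:prelim}. The new parts are the repair algorithm and the contraction argument. The idea of the hardness reduction is that of~\cite{KM26}, and we only shorten it.

\subsection{Our techniques}

\subparagraph{Hardness.}
One gadget acts as a one-sided comparator with no margin: it outputs a high value whenever $x\le y$. Of a variable and its Boolean negation, one is at most the other. Applying the gadget in both orders therefore always produces a pure bit, which is what \PC requires.

\subparagraph{The algorithm at $\eps=1/6$.}
Each variable starts at a value determined by its own gate, and is changed only when that gate is violated. The permitted changes fit in one small table. Two facts can be read off it: a value of at least $1/2$ never decreases, and a variable that has been at $1/6$ never goes above $1/2$. Termination and correctness follow from these facts. No state order or monotonicity proof is involved.

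\subparagraph{Larger tolerances.}
The affine map that fixes $1/2$ and sends $\eps$ to $\eps'$ preserves the Boolean premises exactly. It also interacts well with addition and subtraction, because the lines $x+y=1$ and $x=y$ at which they are truncated both pass through $(1/2,1/2)$. As a result, it turns every \eps-solution into an $\eps'$-solution.

\subsection{Further related work}

Our algorithm takes several ingredients from~\cite{KM26}: the values $1/6,1/3,1/2,5/6$, the cutoff $4/5$ for multipliers, and the idea of committing a comparator once and proving a ``no-flip'' lemma. The two facts above play the role of the two information classes in that paper. Starting from default values and changing them only when forced is the familiar approach to Horn satisfiability~\cite{DG84}.

Schuldenzucker and Seuken~\cite{SS19} discovered that the solution sets of \eps-\GC are not nested. They also argue, in their Appendix~B, that decreasing the tolerance nevertheless does not make the problem computationally easier, so we do not claim that qualitative conclusion as new. Lemma~\ref{lem:contract} gives a direct, lossless transfer between any two tolerances $\eps\le\eps'<1/2$, which is the form needed here.

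\subparagraph{Organization.}
After the definitions in Section~\ref{sec:prelim}, we treat $\eps<1/6$ in Section~\ref{sec:hardness}, $\eps=1/6$ in Section~\ref{sec:algorithm}, and $\eps>1/6$ in Section~\ref{sec:larger}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized circuits}

At tolerance \eps, a value in $[0,1]$ is \emph{low} if it is at most \eps, and \emph{high} if it is at least $1-\eps$. We use the same letter for a variable and its value.

\begin{definition}[\GC~\cite{CDT09}]\label{def:GC}
An instance is a finite set of variables and gates, with exactly one gate producing each variable. Any variable may serve as an input any number of times. An \emph{\eps-solution} gives each variable a value in $[0,1]$ so that the following holds at each gate, where $x,y$ denote the inputs and $z$ the output.

An \emph{arithmetic gate} requires $|z-f(x,y)|\le\eps$, where the \emph{target} $f$ is given below, and $\zeta,c\in[0,1]$ are rational parameters of the gate.
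\[
\begin{array}{c|ccccc}
\text{gate} & G_\zeta() & G_{\times c}(x) & G_=(x) & G_+(x,y) & G_-(x,y)\\ \hline
\text{target} & \zeta & cx & x & \min\{x+y,1\} & \max\{x-y,0\}
\end{array}
\]
The comparator $G_<$ and the Boolean gates $G_\neg,G_\vee,G_\wedge$ will be called \emph{switches}. A switch requires $z$ to be high if its high premise holds, and low if its low premise holds. It requires nothing else.
\[
\begin{array}{c|cccc}
\text{gate} & G_<(x,y) & G_\neg(x) & G_\vee(x,y) & G_\wedge(x,y)\\ \hline
\text{high premise} & x<y-\eps & x\text{ low} & x\text{ or }y\text{ high} & \text{both high}\\
\text{low premise} & x>y+\eps & x\text{ high} & \text{both low} & x\text{ or }y\text{ low}
\end{array}
\]
The problem \eps-\GC is to find an \eps-solution.
\end{definition}

This is the definition used in~\cite{KM26}. We regard $G_=$ as $G_{\times1}$. We take the constant \eps to be rational until Remark~\ref{rem:irrational}. For membership in \PPAD we use the following result.

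\begin{theorem}[\cite{EY10}]\label{thm:fixp}
Finding an exact fixed point of a map $F:[0,1]^n\to[0,1]^n$ is in \PPAD when $F$ is given by an acyclic circuit that uses rational constants, $+$, $-$, $\max$, $\min$, and multiplication by rational constants.
\end{theorem}

\subsection{\PC}

\begin{definition}[\PC~\cite{DFHM24}]
An instance is a finite set of nodes and gates, with exactly one gate producing each node. Each gate involves three distinct nodes. The task is to give each node a value in $\{0,1,\bot\}$ subject to the following constraints.
\begin{itemize}
\item $w=\NOR(u,v)$: if $u=v=0$ then $w=1$, and if $u=1$ or $v=1$ then $w=0$.
\item $(v,w)=\PURE(u)$: at least one of $v,w$ lies in $\{0,1\}$, and if $u\in\{0,1\}$ then $v=w=u$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{DFHM24}]\label{thm:pc}
\PC is \PPAD-complete.
\end{theorem}

\section{Hardness for \texorpdfstring{$\eps<1/6$}{epsilon < 1/6}}\label{sec:hardness}

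Fix $0<\eps<1/6$. A nested expression in gates stands for a circuit with one new variable per gate.

\subsection{A one-sided comparator}

The following block is adapted from~\cite[Section~3.2]{KM26}. We use Boolean negation directly, which removes the need for a shared constant and for a separate negation gadget. Given variables $x,y$, let $B(x,y)$ be the output $z$ of
\[
d=G_-(x,y),\qquad t=G_-\bigl(G_\neg(d),x\bigr),\qquad z=G_\vee\bigl(G_<(d,y),\,G_<(d,t)\bigr).
\]

\begin{lemma}\label{lem:block}
In every \eps-solution:
\begin{enumerate}
\item if $x\le y$, then $B(x,y)$ is high;
\item if $x$ is high and $y$ is low, then $B(x,y)$ is low.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $d\le\eps$, so $G_\neg(d)\ge1-\eps$ and $t\ge1-2\eps-x$. Thus $y+t\ge1-2\eps>4\eps$, and one of $y,t$ exceeds $2\eps\ge d+\eps$. Its comparator is high, and so is $z$.

(2) Here $d\ge1-3\eps>3\eps$, while $y\le\eps$ and $t\le(1-x)+\eps\le2\eps$. Both comparators are low, and so is $z$.
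\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:hardness}
For constant $0<\eps<1/6$, \eps-\GC is \PPAD-complete, and the gate types $G_\neg,G_-,G_<,G_\vee$ suffice for hardness.
\end{theorem}

\begin{proof}
We reduce from \PC (Theorem~\ref{thm:pc}), keeping one variable per node. Low values are read as $0$, high values as $1$, and all others as $\bot$. Under this reading, $w=G_\neg(G_\vee(u,v))$ enforces $w=\NOR(u,v)$. Replace $(v,w)=\PURE(u)$ by
\[
a=G_\neg(u),\qquad v=B(a,u),\qquad w=G_\neg\bigl(B(u,a)\bigr).
\]
By Lemma~\ref{lem:block}(1), $v$ is high if $a\le u$, and $w$ is low if $u\le a$. So one output is always read as a bit. If $u$ is high, then $a$ is low, so $v$ is high by part~(1) and $w$ is high by part~(2). If $u$ is low, then $a$ is high, so $w$ is low by part~(1) and $v$ is low by part~(2). Hence every \eps-solution is read as a \PC solution. The circuit has linear size, which proves hardness.

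Membership is standard~\cite{CDT09}, and we recall the argument. Write $[s]=\min\{1,\max\{0,s\}\}$. Let $F$ send the output of each arithmetic gate to its target, and the outputs of $G_<,G_\neg,G_\vee,G_\wedge$ to
\[
[(y-x)/\eps],\qquad [2-3x],\qquad [3\max\{x,y\}-1],\qquad [3\min\{x,y\}-1],
\]
respectively. Each of these equals $1$ under the high premise and $0$ under the low premise. Fixed points of $F$ are therefore \eps-solutions, and Theorem~\ref{thm:fixp} applies.
\end{proof}

\section{A polynomial-time algorithm for \texorpdfstring{$\eps=1/6$}{epsilon = 1/6}}\label{sec:algorithm}

In this section all values are multiplied by $6$. The tolerance becomes $1$, and the targets become $6\zeta$, $cx$, $\min\{x+y,6\}$ and $\max\{x-y,0\}$. We use only the values
\[
1,\quad 2,\quad 3,\quad 5.
\]
So low means $1$, high means $5$, and the high premise of $G_<(x,y)$ is $y-x\ge2$.

\subsection{The repair algorithm}

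Give every variable its initial value from Table~\ref{tab:moves}. While some move in the table is available, perform one, chosen arbitrarily. Return the final assignment.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Gate producing $z$ & Initial value & Moves of $z$\\
\midrule
$G_\zeta$ & $1$, $3$ or $5$, within $1$ of $6\zeta$ & none\\
$G_+(x,y)$ & $3$ & $3\to5$ if $x+y>4$\\
$G_-(x,y)$ & $1$ & $1\to2$ if $x-y>2$;\quad $2\to3$ if $y=1$;\\
 & & $2\to1$ if $y=5$\\
$G_{\times c}(x)$, $c\le4/5$ & $1$ & $1\to3$ if $cx>2$\\
$G_{\times c}(x)$, $c>4/5$ & $2$ & $2\to1$ if $cx<1$;\quad $2\to5$ if $cx>3$;\\
 & & $1\to3$ if $cx>2$\\
switch & $2$ & $2\to5$ if the high premise holds;\\
 & & $2\to1$ if the low premise holds\\
\bottomrule
\end{tabular}
\caption{A move $i\to j$ is available when $z=i$ and the current inputs meet its condition.}
\label{tab:moves}
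\end{table}

\begin{lemma}\label{lem:persist}
In every run:
\begin{enumerate}
\item[(a)] a variable with value at least $3$ never decreases afterwards;
\item[(b)] a variable with value $1$ never exceeds $3$ afterwards.
\end{enumerate}
\end{lemma}

\begin{proof}
The only decreasing move is $2\to1$, and no gate has a sequence of moves from $1$ to $5$.
\end{proof}

Below, (a) and (b) always refer to this lemma.

\subsection{Correctness}

\begin{theorem}\label{thm:algo}
The repair algorithm moves each variable at most twice and returns a solution. In particular, $\frac16$-\GC has a polynomial-time algorithm.
\end{theorem}

\begin{proof}
The only cycle of moves in the table is $1\to2\to1$, for subtraction. Once it is completed, $y=5$ forever by~(a), so $x-y>2$ never holds again. Every other sequence of moves has length at most two. Thus a circuit with $n$ variables admits at most $2n$ moves, each of which can be found by scanning the gates.

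Consider the final assignment, in which no move is available. Constant gates are satisfied by their initial values. For each other arithmetic gate, we show that the target lies in $[z-1,z+1]$.

\smallskip
\noindent\emph{Addition.}
If $z=3$, then $2\le x+y\le4$. If $z=5$, then $x+y>4$ held when $z$ moved, so some input was at least $3$. By~(a) it still is, and the target lies in $[4,6]$.

\smallskip
\noindent\emph{Subtraction.}
If $z=1$, then $x-y\le2$, so the target lies in $[0,2]$. Otherwise $z$ made the move $1\to2$, which requires $x=5$, and $x$ is still $5$ by~(a). If $z=2$, then $y\in\{2,3\}$, so the target is $3$ or $2$. If $z=3$, then $y$ was once $1$, so $y\le3$ by~(b), and the target lies in $[2,4]$.

\smallskip
\noindent\emph{Multiplication.}
If $z=1$, then $0\le cx\le2$. If $z=2$, then $1\le cx\le3$. If $z=5$, then $c>4/5$, and $x=5$ ever since $z$ moved, so $4<cx\le5$. If $z=3$, then $cx>2$ held at the last move. This required $x\ge3$, so $cx>2$ still holds by~(a). The bound $cx\le4$ is immediate when $c\le4/5$. When $c>4/5$, the earlier move $2\to1$ required $x=1$, so $cx\le3$ by~(b).

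\smallskip
\noindent\emph{Switches.}
If $z=2$, then neither premise holds. Otherwise $z$ moved to the value demanded by a premise that held at the time. It suffices to show that the opposite premise cannot hold later. For a Boolean gate, this would need some input to be $1$ at one time and $5$ at another, contradicting (a) or~(b). For a comparator, assume by symmetry that the premise was $y-x\ge2$. Then $y=5$ or $(x,y)=(1,3)$ at that time. In both cases, (a) and~(b) give $x\le y$ from then on.
\end{proof}

\section{Larger tolerances}\label{sec:larger}

An \eps-solution need not be an $\eps'$-solution for $\eps'>\eps$, since more values count as low or high and new Boolean premises may hold. Moving the values along with the tolerance avoids this.

\begin{lemma}[Contraction]\label{lem:contract}
Let $0<\eps\le\eps'<1/2$, and put
\[
\lambda=\frac{1-2\eps'}{1-2\eps}\in(0,1],\qquad \varphi(s)=\lambda s+\frac{1-\lambda}{2}.
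\]
Applying $\varphi$ to every value of an \eps-solution gives an $\eps'$-solution of the same circuit.
\end{lemma}

\begin{proof}
The map $\varphi$ is strictly increasing, sends $[0,1]$ into itself, and satisfies $\varphi(\eps)=\eps'$ and $\varphi(1-\eps)=1-\eps'$. So $\varphi(s)$ is low (high) at tolerance $\eps'$ exactly when $s$ is low (high) at tolerance \eps. This settles the Boolean gates. It also settles comparators: $\varphi$ does not enlarge differences and $\eps'\ge\eps$, so a comparator premise that holds afterwards already held before.

Every arithmetic target $f$ satisfies
\[
f\bigl(\varphi(x),\varphi(y)\bigr)=\lambda f(x,y)+(1-\lambda)f\bigl(\tfrac12,\tfrac12\bigr).
\]
This is clear when $f$ is affine. For addition it reads $\min\{\lambda(x+y)+1-\lambda,\,1\}=\lambda\min\{x+y,1\}+1-\lambda$, and for subtraction it reads $\max\{\lambda(x-y),0\}=\lambda\max\{x-y,0\}$. Hence
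\[
\bigl|\varphi(z)-f(\varphi(x),\varphi(y))\bigr|
\le\lambda\,|z-f(x,y)|+(1-\lambda)\bigl|\tfrac12-f(\tfrac12,\tfrac12)\bigr|
\le\lambda\eps+\frac{1-\lambda}{2}=\eps'.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:all}
For every constant $\eps\ge1/6$, \eps-\GC has a polynomial-time algorithm.
\end{corollary}

\begin{proof}
If $\eps<1/2$, apply Lemma~\ref{lem:contract} to the $\frac16$-solution of Theorem~\ref{thm:algo}. If $\eps\ge1/2$, give every variable the value $1/2$, which is low, high, and within \eps of every target.
\end{proof}

Theorem~\ref{thm:hardness} and Corollary~\ref{cor:all} together prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:irrational}
Rationality of \eps is inessential. For irrational $\eps\in(1/6,1/2)$, fix a rational $\eps_0\in[1/6,\eps]$ with $\frac14+\frac{\eps_0}2>\eps$. Our $\eps_0$-solution uses only the values $\eps_0$, $\frac14+\frac{\eps_0}2$, $\frac12$ and $1-\eps_0$. The same ones are low, and the same ones are high, at both tolerances, so it is also an \eps-solution. In Section~\ref{sec:hardness}, replace $1/\eps$ in the definition of $F$ by a larger integer. Decoding only compares values with \eps and $1-\eps$, as verifying a solution already does.
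\end{remark}

\section{Conclusions}

The threshold at $1/6$ follows from one gadget, one table of repairs, and one affine map. Since the proof of Lemma~\ref{lem:contract} treats each gate separately, it also transfers assignments that satisfy only a given fraction of the gates. We have not revisited the other results of~\cite{KM26}, on violated gates and on games.

\end{document}
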